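\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{question}{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\GR}{\mathit{GR}}
\newcommand{\OPT}{\mathit{OPT}}

\title{The Greedy Spanner is Existentially Optimal in Doubling Metrics,\\ Outside Explicit Windows of Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser and Solomon proved that the greedy spanner is existentially optimal, in size and in lightness, for every graph family closed under edge removal. For doubling metrics they obtained a weaker statement: for stretch $t<2$, the greedy spanner in dimension $d$ is no worse than the worst-case optimum in dimension $2d$.

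We determine how much of this loss is real. For $t=1+\eps<2$ and sufficiently many points, $2d$ can be replaced by $\frac32 d+O(1)$, and the constant $\frac32$ is best possible. A multiplicative loss is needed only when $\eps$ lies in one of the \emph{windows} $[2^{-i},1/(2^i-1)]$, $i\ge1$. Outside them, the greedy spanner is existentially optimal in the \emph{same} dimension, up to a factor that depends only on $t$. In their interiors, it is worse than the optimum by a factor $2^{\Omega(d)}$.

We also remove the restriction $t<2$. For every stretch, dimension $\lceil\log 2t\rceil\, d$ suffices, and for large stretch, dimension $\Omega(d\log t)$ is necessary. All these results hold for both size and lightness.
\end{abstract}

\section{Introduction}
{\bf 1.1~ Existential Optimality in Graphs.~}
A \emph{$t$-spanner} of a connected graph $G$ with positive edge weights is a spanning subgraph $H$ in which no distance grows by more than a factor $t$, called the \emph{stretch}. If $G$ has $n$ vertices, the \emph{sparsity} of $H$ is its number of edges divided by $n$. Its \emph{lightness} is its weight divided by the weight of a minimum spanning tree (MST) of $G$. A finite metric space is treated as a complete weighted graph.

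The greedy algorithm of Alth\"ofer et al.\ \cite{ADDJS93} scans the edges from lightest to heaviest, and keeps an edge if the edges kept so far do not serve it with stretch $t$. On a particular input it can be far from optimal. Nevertheless, Filtser and Solomon \cite{FS20} showed that it is \emph{existentially optimal} for every family closed under edge removal: its worst sparsity and lightness over the family equal those of optimal spanners. Hence the bounds of more involved constructions, such as \cite{CW18,LS23}, hold for the greedy spanner as well.

Families of metric spaces are not closed under edge removal, and a spanner of a metric may join any two points. In this setting the comparison in \cite{FS20} handles the weight for every $t$, but the number of edges only for $t<2$.

\begin{question}\label{q1}
Does the optimality argument for metric spaces extend to every stretch, and at what cost?
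\end{question}

\noindent{\bf 1.2~ Existential Optimality in Doubling Metrics.~}
A metric has \emph{doubling dimension} at most $d$ if each of its balls can be covered by $2^d$ balls of half the radius. For constant $d$ and $\eps$, the greedy $(1+\eps)$-spanner of such a metric has constant sparsity \cite{Smid09} and constant lightness \cite{Got15,FS20,BLW19}. The optimality theorem of \cite{FS20} for these metrics compares the greedy spanner in dimension $d$ with optimal spanners in dimension $2d$. The bounds are exponential in the dimension, so this allows the greedy spanner to be quadratically worse than the optimum.

More recently, La et al.\ \cite{La25} proved lower bounds that match the net-tree spanner \cite{GGN04} and its pruned version \cite{LS23}. For constant $d$, the optimal sparsity and lightness are $\eps^{-d}$ and $\eps^{-(d+1)}$, up to factors polylogarithmic in $1/\eps$. These estimates suppress factors of $2^{O(d)}$. For a fixed stretch, such a factor amounts to multiplying the dimension by a constant, so they do not settle the following question.

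\begin{question}\label{q2}
Is the greedy spanner existentially optimal for doubling metrics in the same dimension? If not, what is the smallest constant that can replace the $2$ in $2d$?
\end{question}

\noindent{\bf 1.3~ Our Contribution.~}
Each of the following results holds for both sparsity and lightness. In the first two, $t=1+\eps<2$ and the number of points is at least $(2/\eps)^{\Theta(d)}$.
\begin{enumerate}
\item We replace $2d$ by $\kappa d+O(1)$, where
\[
\kappa=\frac{\lceil\log(2/\eps+3)\rceil}{\lceil\log(2/\eps)\rceil}\le\frac32
\]
and the additive constant is absolute (Theorem~\ref{thm:main}). Note that $\kappa=1$ unless $[2/\eps,\,2/\eps+3)$ contains a power of two.

\item We find the exact exponents (Theorem~\ref{thm:exact}). Call the intervals $[2^{-i},1/(2^i-1)]$, $i\ge1$, the \emph{windows}, and suppose that $\eps$ is not an endpoint of one. The worst cases of the greedy spanner and of an optimal spanner are, respectively,
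\[
\Theta_t\big(2^{\lceil\log(2/\eps+2)\rceil d}\big)\qquad\text{and}\qquad \Theta_t\big(2^{\lceil\log(2/\eps)\rceil d}\big).
\]
There is one exception: for $\frac32<t\le\frac53$ we only place the optimum between $\Omega(2^{2d})$ and $O_t(2^{5d/2})$.

It follows that the greedy spanner is optimal in the same dimension, up to a factor depending only on $t$, if and only if $\eps$ is outside the windows. Moreover, for $\frac53<t<2$ the constant $\frac32$ cannot be reduced. This answers Question~\ref{q2}.

\item For every $t$, every $t$-spanner of the metric induced by the greedy $t$-spanner dominates the greedy spanner edge by edge. Thus the optimality theorem for graph families remains exact when the competitor may join arbitrary pairs, and for doubling metrics dimension $\lceil\log 2t\rceil\,d$ suffices (Theorem~\ref{thm:all}). The factor $\log t$ is necessary (Theorem~\ref{thm:logt}). This answers Question~\ref{q1}.
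\end{enumerate}

\noindent{\bf Notation for worst cases.~}
For a family $\mathcal F$ of $n$-vertex graphs or metrics, $\GR_t(\mathcal F)$ is the pair consisting of the supremum of the sparsity and the supremum of the lightness of greedy $t$-spanners over $\mathcal F$. The pair $\OPT_t(\mathcal F)$ is defined in the same way, using a sparsest $t$-spanner of each member for the first coordinate and a lightest one for the second. \emph{Every inequality or estimate for these pairs refers to both coordinates.} When $\mathcal F$ is the family $\mathcal M(n,d)$ of $n$-point metrics of doubling dimension at most $d$, we write $\GR_t(n,d)$ and $\OPT_t(n,d)$. In this notation, \cite{FS20} proved that $\GR_t(n,d)\le\OPT_t(n,2d)$ for $t<2$.

\medskip
\noindent{\bf 1.4~ Related work.~}
Rabinovich and Raz \cite{RR98} used homology to show that unweighted graphs of high girth are not well approximated by graphs with fewer edges. Lemma~\ref{lem:dom} is a weighted argument in that spirit. Krauthgamer and Petruschka \cite{KP26} observed that the greedy spanner is far from optimal in high-dimensional $\ell_p$, by placing a graph of high girth on equidistant points. Theorem~\ref{thm:logt} uses the same device, but equidistant points have too large a doubling dimension, so we place the graph in a grid.

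The principle that sparsity at each single scale implies lightness was developed in \cite{CW18,BLW19,LS23}. We need a version that loses no factor of $2^{O(d)}$, and give a self-contained proof of one. Our lower bounds refine the hierarchical metric of \cite{La25}. Our optimal spanner follows the scheme of \cite{DN97,GLN02}, in which the greedy algorithm is applied to a preliminary sparse spanner.

\medskip
\noindent{\bf 1.5~ Organization.~}
Section~\ref{sec:pre} collects notation and known facts. Section~\ref{sec:all} treats arbitrary stretch. Section~\ref{sec:thin} proves the tool behind our upper bounds for $t<2$. Section~\ref{sec:small} proves the improved optimality theorem, and Section~\ref{sec:windows} shows that it is tight.

\section{Preliminaries}\label{sec:pre}
For a weighted graph $H$, we write $|H|$ for its number of edges, $w(H)$ for its weight, $\dist_H$ for its distance function, and $M_H$ for the metric space it induces. In a metric space, $|uv|$ is the distance between $u$ and $v$, and $B(u,R)$ is the closed ball of radius $R$ around $u$. Logarithms are binary. The constants in $O_t$ and $\Theta_t$ depend only on $t$, and all other implied constants are absolute.

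\subsection{Doubling metrics}
We assume $d\ge1$ and write $\lambda=2^d$. Balls are centered at points of the space. By iterating the definition, a ball of radius $R$ is covered by at most $\lambda^j$ balls of radius $R/2^j$. An \emph{$r$-net} is a maximal set of points with pairwise distances greater than $r$, so every point is within distance $r$ of it.

The next result is used only in Theorem~\ref{thm:logt}.

\begin{theorem}[\cite{FN18}]\label{thm:FN}
There is an absolute constant $C_0\ge2$ such that, for every $t\ge C_0$, each metric in $\mathcal M(n,d)$ has a $t$-spanner with sparsity and lightness $O_t\big(2^{C_0d/t}(\log n)^{O(1)}\big)$.
\end{theorem}

\subsection{The greedy spanner and irreducible graphs}
The greedy algorithm starts with an edgeless graph $H$ and scans the edges in non-decreasing order of weight. It adds $e=uv$ if $\dist_H(u,v)>t\,w(e)$. Our results hold for every way of breaking ties.

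Call a graph \emph{$t$-irreducible} if every cycle $C$ satisfies $w(C)>(t+1)\max_{e\in C}w(e)$. In the terminology of \cite{ENS15}, its weighted girth exceeds $t+1$. In such a graph, a walk that joins the endpoints of an edge $e$ and avoids $e$ has weight greater than $t\,w(e)$. The following facts are standard \cite{ADDJS93,ENS15,FS20}.

\begin{observation}\label{obs}
The greedy $t$-spanner $H$ of $G$ is a $t$-irreducible $t$-spanner of $G$. The MSTs of $G$, $H$ and $M_H$ have the same weight.
\end{observation}

\section{The Optimality Proof for Arbitrary Stretch}\label{sec:all}
We begin by comparing an irreducible graph with the spanners of the metric it induces.

\begin{lemma}\label{lem:dom}
Let $t\ge1$, let $H$ be connected and $t$-irreducible, and let $H'$ be a $t$-spanner of $M_H$. There is an injection $\psi:E(H)\to E(H')$ with $w(\psi(e))\ge w(e)$ for every $e$.
\end{lemma}
\begin{proof}
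For each edge $f$ of $H'$, fix a shortest path $P_f$ in $H$ between its endpoints, and regard it as a vector in $\mathbb F_2^{E(H)}$. Let $e\in E(H)$, and let $Q$ be a path in $H'$ of weight at most $t\,w(e)$ between the endpoints of $e$. The vector $e+\sum_{f\in Q}P_f$ is a subgraph of $H$ with even degrees and weight at most $(t+1)w(e)$. Each of its edges lies on a cycle of at most this weight, and so is strictly lighter than $e$.

Thus $\sum_{f\in Q}P_f$ equals $e$ plus strictly lighter edges. By induction on the weight, the vectors $P_f$ span $\mathbb F_2^{E(H)}$. Choose a basis among them. A nonzero term in the expansion of its determinant gives an injection $\psi$ with $e\in P_{\psi(e)}$ for all $e$. Hence $w(e)\le w(P_{\psi(e)})=w(\psi(e))$.
\end{proof}

\begin{theorem}[Optimality for every stretch]\label{thm:all}
Let $t\ge1$. If $\mathcal G$ is a family of $n$-vertex graphs closed under edge removal, then $\GR_t(\mathcal G)\le\OPT_t(\{M_G:G\in\mathcal G\})$. Moreover, for all $n$ and $d$,
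\[
\GR_t(n,d)\le\OPT_t(n,\lceil\log 2t\rceil\, d).
\]
\end{theorem}
\begin{proof}
Let $H$ be a greedy $t$-spanner. By Lemma~\ref{lem:dom} and Observation~\ref{obs}, every $t$-spanner of $M_H$ has at least the sparsity and the lightness of $H$. It remains to check that $M_H$ belongs to the family on the right. In the first statement this holds because $H\in\mathcal G$.

For the second we argue as in \cite{FS20}. Let $H$ be the greedy spanner of $M\in\mathcal M(n,d)$, and put $j=\lceil\log 2t\rceil$. A ball of radius $R$ in $M_H$ lies in a ball of radius $R$ in $M$, which is covered by $\lambda^j$ balls of radius $R/2^j$ in $M$. Each of these lies in a ball of radius $tR/2^j\le R/2$ in $M_H$.
\end{proof}

The logarithmic loss in the dimension cannot be avoided.

\begin{theorem}\label{thm:logt}
There is an absolute constant $c_1>0$ with the following property. For every $t\ge C_0$ and every sufficiently large $d$, there is an $n$ such that $\GR_t(n,d)>\OPT_t(n,c_1d\log t)$.
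\end{theorem}
\begin{proof}
Let $g=\lfloor t\rfloor+1$ and $k=\lfloor d/4\rfloor$. Let $X$ be the torus $\mathbb Z_{g+1}^k$ with the $\ell_\infty$ metric, and let $n=(g+1)^k$. A ball of $X$ is a product of arcs, and is covered by $3^k$ balls of half the radius.

Let $q_s$ be the probability that $s$ independent uniform elements of $\{-1,0,1\}$ sum to zero. Since $q_s\le1/3$ and $q_s=O(s^{-1/2})$, there is an absolute $c\in(0,1]$ with $q_s\le s^{-c}$ for all $s\ge1$. Put $\Delta=\frac12g^{ck/g}$, and select each pair at distance $1$ independently with probability $\Delta/3^k$. The expected number of selected pairs is at least $n\Delta/3$.

For $3\le s\le g$, the pairs at distance $1$ form at most $n(3^sq_s)^k$ cycles of length $s$. As $s^{1/s}$ is decreasing for $s\ge3$, the expected number of selected cycles of length at most $g$ is at most
\[
n\sum_{s=3}^g\Delta^ss^{-ck}\le n\sum_{s\ge3}2^{-s}\le n.
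\]
Delete an edge from each such cycle. For some outcome we obtain a graph $F$ of girth greater than $g$ with at least $n(\Delta/3-1)$ edges.

Obtain $M$ from $X$ by raising to $3/2$ every unit distance that is not an edge of $F$. The triangle inequality still holds, since any two nonzero distances sum to at least $2$. A ball of radius $R$ in $M$ is covered by $9^k$ balls of radius $R/4$ in $X$, and therefore by $9^k\le2^d$ balls of radius $R/2$ in $M$. Thus $M\in\mathcal M(n,d)$.

The greedy algorithm scans the edges of $F$ first, and keeps all of them because of the girth. The MST of $M$ weighs at most $3n/2$. So for large $d$, the greedy sparsity and lightness are at least $2^{c'd(\log t)/t}$, with $c'>0$ absolute. Since $\log n=O_t(d)$, Theorem~\ref{thm:FN} gives the result with $c_1=c'/(2C_0)$.
\end{proof}

\section{Thin Irreducible Graphs are Sparse and Light}\label{sec:thin}
We say that a graph $H$ is \emph{$(D,\delta)$-thin} if each edge $e$ can be assigned a vertex, its \emph{sponsor}, such that:
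\begin{itemize}
\item the sponsor is within $H$-distance $w(e)$ of an endpoint of $e$;
\item for every $\ell>0$, every vertex set of $H$-diameter at most $\delta\ell$ sponsors at most $D$ edges with weight in $[\ell,(1+\delta)\ell)$.
\end{itemize}

\begin{lemma}\label{lem:thin}
Let $0<\delta\le1/10$ and $D\ge1$. Let $H$ be a connected $n$-vertex graph that is $(1+3\delta)$-irreducible and $(D,\delta)$-thin, and let $Z$ be an MST of $H$. Then $|H|=O(D\delta^{-2})\,n$ and $w(H)=O(D\delta^{-4})\,w(Z)$.
\end{lemma}
\begin{proof}
We view edges as line segments. Let $\ell$ range over the integer powers of $1+\delta$, and let $E_\ell$ be the set of edges with weight in $[\ell,(1+\delta)\ell)$.

\smallskip\noindent\emph{Size.}
Let $S$ be a maximal set of sponsors of $E_\ell$ with pairwise distances greater than $\delta\ell/2$. By thinness, $|E_\ell|\le D|S|$. Let $Z_\ell$ consist of the edges of $Z$ of weight at most $2\ell$. The endpoints and the sponsor of an edge of $E_\ell$ are connected in $H$ by edges of weight at most $2\ell$, so they lie in one component of $Z_\ell$. By irreducibility, this component has weight at least $\ell$.

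Hence the ball of radius $\delta\ell/4$ around each point of $S$ contains a part of $Z_\ell$ of length at least $\delta\ell/4$. These balls are disjoint, and so
\[
|H|\le\sum_\ell\frac{4D\,w(Z_\ell)}{\delta\ell}=\frac{4D}{\delta}\sum_{f\in Z}\ \sum_{\ell\ge w(f)/2}\frac{w(f)}{\ell}=O(D\delta^{-2})\,n.
\]

\noindent\emph{Weight.}
Split the values $\ell$ with $E_\ell\ne\emptyset$ into $O(\delta^{-2})$ increasing sequences in which consecutive terms have ratio at least $20/\delta$. It suffices to show that for each sequence, the sets $F_\ell=E_\ell\setminus Z$ have total weight $O(D\delta^{-2})\,w(Z)$. We maintain a tree that passes close to every vertex, and pay for $F_\ell$ by shortening this tree.

Let $\ell$ be the current term and $\ell'$ the next one (after the last term, take $\ell'=20\ell/\delta$). Put $r=\delta\ell/10$ and $L=(1+2\delta)\ell$. Let $H_\ell$ consist of $Z$ and all edges lighter than $\ell$. The invariant is that we have a finite metric tree $T$ and a $1$-Lipschitz map $\phi:T\to H_\ell$, such that every vertex is within $H_\ell$-distance $r$ of $\phi(T)$. Initially $T=Z$.

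\smallskip\noindent\emph{Step 1: trimming.}
Root $T$, and let $T'$ consist of the root and all points that have a descendant at distance at least $r$. Every point of $T$ is within distance $r$ of $T'$. Below each non-root leaf of $T'$ we have removed length at least $r$, so there are at most $A=(w(T)-w(T'))/r$ such leaves. Call the root, the leaves and the branch points of $T'$ its \emph{nodes}. They divide $T'$ into at most $2A$ \emph{segments}.

Give each vertex $v$ an \emph{anchor} $\pi(v)\in T'$ whose image is within $H_\ell$-distance $2r$ of $v$. Then
\[
\dist_H(u,v)\le\dist_{H_\ell}(u,v)\le\dist_{T'}(\pi(u),\pi(v))+4r.
\]
This has two consequences.
\begin{itemize}
\item[(a)] The vertices anchored in a path of $T'$ of length $O(\ell)$ sponsor $O(D/\delta)$ edges of $F_\ell$. Indeed, cut the path into pieces of length at most $6r$, and apply thinness to each piece.
\item[(b)] The anchors of the endpoints of an edge $e\in F_\ell$ are more than $(1+3\delta)\ell-4r>L$ apart. This follows from irreducibility, since $e\notin H_\ell$.
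\end{itemize}

\noindent\emph{Step 2: finding shortcuts.}
Let $e=uv\in F_\ell$ have sponsor $p$, with $\dist_H(p,u)\le w(e)$. Set $(a_e,b_e)=(\pi(p),\pi(u))$ if these two points are more than $L$ apart in $T'$, and $(a_e,b_e)=(\pi(u),\pi(v))$ otherwise. In both cases $a_e$ is more than $L$ away from $b_e$, and within $L$ of $\pi(p)$. Also, $\phi(a_e)$ and $\phi(b_e)$ are joined in $H_{\ell'}$ by a path of length at most $(1+\delta)\ell+4r=L-6r$.

Call $e$ \emph{interior} if $a_e$ is more than $2L$ away from every node. Let $P$ be a maximal set of interior edges whose points $a_e$ are pairwise more than $2L$ apart. The sponsor of a non-interior edge is anchored within $3L$ of a node. The sponsor of an interior edge is anchored within $3L$ of some $a_f$ with $f\in P$, on the same segment as $a_f$. All these anchors therefore lie on $O(1+A+|P|)$ paths of length $O(\ell)$. By (a),
\begin{equation}\label{eq:count}
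|F_\ell|=O(D/\delta)\,(1+A+|P|).
\end{equation}

\noindent\emph{Step 3: shortening.}
For $e\in P$, let $I_e$ be the closed interval of radius $L$ around $a_e$. These intervals are disjoint and contain no node. Each $b_e$ lies in at most one of them, and not in $I_e$. A loopless digraph of out-degree at most one is $3$-colorable. Hence there is a set $Q\subseteq P$ of size $q\ge|P|/3$ with $b_e\notin I_f$ for all $e,f\in Q$.

For every $e\in Q$, delete the two open halves of $I_e$. This leaves $2q+1$ components, of which $q$ are the single points $a_e$. Attach each such $a_e$ to $b_e$ by a new segment of length $L-6r$, and extend $\phi$ along the path from Step 2. We now have $q+1$ trees. Restoring all the deleted halves would connect them, so we can restore exactly $q$ halves and obtain a tree $T''$. Its weight is $w(T')-6rq$.

The map $\phi:T''\to H_{\ell'}$ is $1$-Lipschitz. Every deleted point was within $L$ of a surviving point of $T'$, so every vertex is within $2r+L\le2\ell\le\delta\ell'/10$ of $\phi(T'')$. Thus $T''$ satisfies the invariant for $\ell'$.

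Finally, $r(A+|P|)\le w(T)-w(T'')$, and \eqref{eq:count} gives
\[
w(F_\ell)=O(D/\delta)\,\ell+O(D/\delta^2)\,\big(w(T)-w(T'')\big).
\]
Sum over the sequence. The second terms telescope. The values $\ell$ grow geometrically, and by irreducibility no edge is heavier than $w(Z)$. The total is therefore $O(D\delta^{-2})\,w(Z)$.
\end{proof}

\section{The Optimality Argument for Stretch Below 2}\label{sec:small}
From now on $t=1+\eps$ with $0<\eps<1$, and we write
\[
x=2/\eps,\qquad \alpha=\lceil\log x\rceil,\qquad \beta=\lceil\log(x+2)\rceil .
\]
Note that $x+2=2t/\eps$ and $\alpha\ge2$. We first bound the greedy spanner from above.

\begin{lemma}\label{lem:upper}
Let $j$ be an integer with $2^j>x+2$, and let $\gamma=\eps-2t/2^j>0$. Then $\GR_t(n,d)=O(\gamma^{-4}\lambda^j)$.
\end{lemma}
\begin{proof}
Let $H$ be the greedy $t$-spanner of $M\in\mathcal M(n,d)$, and put $\delta=\gamma/10$. By Observation~\ref{obs} and Lemma~\ref{lem:thin}, it suffices to show that $H$ is $(\lambda^j,\delta)$-thin. Let each edge be sponsored by one of its endpoints.

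Consider the edges with weight in $[\ell,(1+\delta)\ell)$ that are sponsored by a set $U$ of $H$-diameter at most $\delta\ell$. Their other endpoints lie in a ball of $M$ of radius $(1+2\delta)\ell$. Cover it by $\lambda^j$ balls of radius $(1+2\delta)\ell/2^j$.

Suppose that two of these edges, $e=uv$ and $e'=u'v'$ with $u,u'\in U$ and $w(e')\le w(e)$, have $v$ and $v'$ in the same small ball. Since $H$ is a $t$-spanner,
\[
\dist_H(u,u')+\dist_H(v',v)\le\delta\ell+(\eps-\gamma)(1+2\delta)\ell\le\eps\ell .
\]
As $\eps\ell<w(e)$, both shortest paths avoid $e$. Together with $e'$ they form a walk from $u$ to $v$ that avoids $e$ and has weight at most $t\,w(e)$. This contradicts irreducibility.
\end{proof}

We turn to lower bounds. One construction, in two variants, serves for optimal spanners and for the greedy spanner.

\begin{lemma}\label{lem:lower}
Let $d\ge5$. If $n\ge\lambda^\alpha$, then $\OPT_t(n,d)\ge\frac1{48}(\lambda/20)^\alpha$. If $n\ge\lambda^\beta$, then $\GR_t(n,d)\ge\frac1{48}(\lambda/20)^\beta$.
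\end{lemma}
\begin{proof}
Let $j\in\{\alpha,\beta\}$, $\mu=\lfloor\lambda/10\rfloor\ge\lambda/20$ and $\eta=2^{1-j}$. Take a complete $\mu$-ary tree of depth $j$, in which a vertex $i\ge1$ levels above the leaves is at distance $2^{i-j}$ from each leaf below it. Call its $\mu^j$ leaves \emph{terminals}. Each terminal is at distance $\eta$ from its parent and at distance $1$ from the root.

The \emph{plain block} is the shortest path metric of two copies of this tree, together with a \emph{cross edge} of weight $1$ between every two terminals in different copies. To get the \emph{twinned block}, we also give each terminal $a$, with parent $c$, a \emph{twin} $a^*$. The twin is joined to both $c$ and $a$ by edges of weight $t\eta/2<\eta$, and we regard it as a further child of $c$.

A path that leaves a copy and returns has weight at least $2$. So distances inside a copy are tree distances, except between a terminal and its twin. Either block has at most $6\mu^j$ points and diameter at most $3$, and lies within distance $2$ of any of its terminals.

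\smallskip\noindent\emph{Doubling dimension.}
The tree edge above a vertex is at least as long as the distance from that vertex to any of its descendants. Hence, for every vertex $y$ and every $R$:
\begin{quote}
$(*)$ the descendants of $y$ within distance $R$ of $y$ are covered by the at most $2\mu+1$ balls of radius $R/2$ around $y$ and its children.
\end{quote}
Consider a ball $B(z,R)$, and let $y$ be the highest ancestor of $z$ in it. If $y\ne z$, let $y'$ be the child of $y$ on the way to $z$. The subtree of $y'$ lies within distance $|yy'|\le R$ of $y'$. All other points within tree distance $R$ of $z$ are descendants of $y$ within distance $R$ of $y$. The other copy meets $B(z,R)$ only if $R\ge1$, and then it lies within distance $R$ of its own root.

We apply $(*)$ to $y'$, to $y$ and to the other root, and use one more ball for the twin or terminal paired with $z$. This covers $B(z,R)$ by $6\mu+4\le\lambda$ balls of radius $R/2$.

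\smallskip\noindent\emph{For $j=\alpha$, every $t$-spanner of the plain block contains all cross edges.}
Here $2^j<2x$, so $2\eta>\eps$. Let $ab$ be a cross edge and let $z$ be a third point, say in the copy of $a$, at height $h$ above the terminals. Then $|zb|=1+h$ and $|az|+h\ge2\eta$. Hence $|az|+|zb|\ge1+2\eta>t$.

\smallskip\noindent\emph{For $j=\beta$, the greedy spanner of the twinned block contains all cross edges.}
Here $2^j<2(x+2)$, so $2t\eta>\eps$. The greedy algorithm keeps only edges of the defining graph. Indeed, any other pair is joined by a shortest path of strictly shorter pairs, which are already served when it is scanned.

The algorithm keeps $ca^*$ and $a^*a$, since they realize the minimum distance and $t<2$. It then rejects $ca$, as the path through $a^*$ has weight $t\eta$. Consequently, every spanner path inside a copy between two distinct terminals has weight at least $2t\eta$. A path that replaces a cross edge uses either at least three cross edges, or one cross edge and such a path. Its weight is at least $\min\{3,1+2t\eta\}>t$.

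\smallskip\noindent\emph{Reaching $n$ points.}
Arrange as many blocks as fit into $n$ points in a row, followed by the remaining points as one-point blocks. Put points of the $i$th and $i'$th blocks at distance $4|i-i'|$. A ball of radius $R<4$ lies in one block. A ball of radius $R\ge4$ meets at most $2\lfloor R/4\rfloor+1$ consecutive blocks. A ball of radius $R/2\ge2$ around a terminal or a single point covers its own block and $\lfloor R/8\rfloor$ blocks on each side, so three such balls suffice. The resulting metric is thus in $\mathcal M(n,d)$.

Both claims about cross edges remain true, since different blocks are at distance at least $4$. There are at least $n/(12\mu^j)$ full blocks, and so at least $n\mu^j/12$ cross edges. The MST weighs at most $4n$, and the lemma follows.
\end{proof}

Combining the two lemmas gives the improved optimality theorem.

\begin{theorem}[Optimality in doubling metrics]\label{thm:main}
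There are absolute constants $C$ and $C'$ such that for all $0<\eps<1$, $d\ge1$ and $n\ge(2/\eps)^{C'd}$,
\[
\GR_{1+\eps}(n,d)\le\OPT_{1+\eps}(n,\kappa d+C),\qquad\text{where }\ \kappa=\frac{\lceil\log(2/\eps+3)\rceil}{\lceil\log(2/\eps)\rceil}\le\frac32 .
\]
\end{theorem}
\begin{proof}
Let $j=\lceil\log(x+3)\rceil=\kappa\alpha$. Since $\alpha\ge2$, we have $j\le\alpha+1$ and $\kappa\le3/2$. In Lemma~\ref{lem:upper},
\[
\gamma=\eps\Big(1-\frac{x+2}{2^j}\Big)\ge\frac{\eps}{x+3}\ge\frac{\eps^2}{5},
\]
so $\GR_t(n,d)=O(\eps^{-8}2^{jd})=O(2^{8\alpha}2^{jd})$. On the other hand, Lemma~\ref{lem:lower} in dimension $\kappa d+C$ gives
\[
\OPT_t(n,\kappa d+C)\ge\tfrac1{48}(2^C/20)^\alpha\,2^{jd},
\]
provided that $n\ge2^{(\kappa d+C)\alpha}$. For a large enough absolute $C$, the second bound exceeds the first. As $2^\alpha\le x^2$, the condition on $n$ holds with $C'=2C+3$.
\end{proof}

\noindent{\bf Remark.}
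The loss can be moved from the dimension to the stretch. Let $\eps'=\eps/(1+\frac32\eps)$, so that $2/\eps'=x+3$. Applying Lemma~\ref{lem:lower} with $\eps'$ in the same proof gives $\GR_{1+\eps}(n,d)\le\OPT_{1+\eps'}(n,d+C)$ for every $0<\eps<1$ and all sufficiently large $n$.

\section{The Greedy Spanner is Not Optimal Inside the Windows}\label{sec:windows}
The two exponents in Lemma~\ref{lem:lower} differ when a power of two lies between $x$ and $x+2$. To show that this gap is real, we construct a spanner that attains the smaller exponent.

The idea is to cover the ball of radius $\ell$ around $u$ by $\lambda^\alpha$ small balls, and to reach $v$ through the center of its small ball. The stretch is low enough if the last step is a direct edge, which we can afford where there are few points. Where there are many points, they can instead share the cost of a finer cover.

\begin{lemma}\label{lem:hub}
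Suppose that $x$ is not a power of two. If $t<\frac32$ or $t>\frac53$, then $\OPT_t(n,d)=O_t(\lambda^\alpha)$. If $\frac32<t\le\frac53$, then $\OPT_t(n,d)=O_t(\lambda^{5/2})$.
\end{lemma}
\begin{proof}
Let $M\in\mathcal M(n,d)$ and $\rho=2^{-\alpha}\le\frac14$. Since $2\rho<\eps$, we can fix $s$ with $1+2\rho<s<t$. Let $\delta>0$ be sufficiently small in terms of $t$, and put
\[
\sigma=\rho+\delta,\qquad a=\sigma/4,\qquad b=(1+a)\rho/2 .
\]
Let $K\ge1$ be an integer, to be chosen later. We build an $s$-spanner $G$ of $M$ and then prune it.

\smallskip\noindent\emph{Construction.}
For each integer power $\ell$ of $1+\delta$, take a $\delta\ell$-net. As long as some ball $B(z,a\ell)$ contains at least $K$ ungrouped net points, make $K$ of them into a \emph{group} with center $z$. Call the remaining net points \emph{free}. A ball of radius $\sigma\ell$ is covered by $\lambda^2$ balls of radius $a\ell$, so it contains at most $\lambda^2K$ free points. Add the following edges to $G$.
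\begin{enumerate}
\item For each free point $u$, cover $B(u,\ell)$ by $\lambda^\alpha$ balls of radius $\rho\ell$. Join $u$ to a net point nearest to each of their centers. The sponsor of these edges is $u$.
\item Join each net point $c$ to all other free points in $B(c,\sigma\ell)$. The sponsor is $c$.
\item For each group, with center $z$, cover $B(z,(1+a)\ell)$ by $\lambda^{\alpha+1}$ balls of radius $b\ell$, and join $z$ to their centers. The $K$ members of the group sponsor these edges as evenly as possible.
\end{enumerate}
Edges of types 1 and 3 are added only if their weight is in $[\ell/2,2\ell]$. All edges of scale $\ell$ then have weight in $[\delta\ell,2\ell]$, and each net point sponsors at most
\[
D_0=\lambda^\alpha+\lambda^2K+\lceil\lambda^{\alpha+1}/K\rceil
\]
of them. An edge that is added several times keeps any one of its sponsors.

\smallskip\noindent\emph{Stretch.}
We prove $\dist_G(u,v)\le s|uv|$ by induction on $|uv|$. Let $\ell$ be the smallest scale with $|uv|\le(1-2\delta)\ell$. Then $|uv|\ge(1-3\delta)\ell$. Net points $u',v'$ nearest to $u,v$ satisfy $(1-5\delta)\ell\le|u'v'|\le\ell$. For small $\delta$, the edges of types 1 and 3 used below have weight in $[\ell/2,2\ell]$, and the pairs to which we apply induction are closer than $|uv|$.

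Suppose first that $u'$ and $v'$ are both free. Then $u'$ has an edge of type 1 to a net point $c$ with $|cv'|\le\sigma\ell$. Either $c=v'$, or $cv'$ is an edge of type 2. Applying induction to $uu'$ and $v'v$ gives
\[
\dist_G(u,v)\le(1+2\sigma+2s\delta)\,\ell .
\]
Otherwise we may assume that $u'$ is in a group with center $z$. Then $z$ has an edge of type 3 to a point $c$ with $|cv'|\le b\ell$. Applying induction to $uz$ and $cv$ gives
\[
\dist_G(u,v)\le\big(1+(1+s)(a+b)+2s\delta\big)\,\ell .
\]
As $\delta\to0$, the two coefficients tend to $1+2\rho$ and $1+(1+s)\theta$, where $\theta=\rho(\frac34+\frac\rho8)$. The first limit is less than $s$. For the second, $(1+\rho)(\frac34+\frac\rho8)\le\frac{125}{128}$ implies $\theta<\frac{\rho}{1+\rho}$. Hence $\frac{1+\theta}{1-\theta}<1+2\rho<s$, which says that the second limit is less than $s$ too. For small $\delta$, both bounds are thus at most $s(1-3\delta)\ell\le s|uv|$.

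\smallskip\noindent\emph{Pruning.}
Let $H$ be the greedy $(t/s)$-spanner of $G$. It is $(t/s)$-irreducible and is a $t$-spanner of $M$. In particular, its MST weighs at most $t$ times the MST of $M$.

We check that $H$ is thin. The sponsor of an edge $e$ of type 3 is within $H$-distance $ta\ell\le\ell/2\le w(e)$ of the endpoint $z$, and all other sponsors are endpoints. Edges with weight in an interval $[W,2W)$ come from the $O_t(1)$ scales $\ell\in[W/2,2W/\delta]$. At each of these scales, a set of diameter at most $\delta W/2$ contains at most one net point. So $H$ is $(O_t(D_0),\delta')$-thin for $\delta'=\min\{\delta/2,(t/s-1)/3\}$. By Lemma~\ref{lem:thin}, its sparsity and lightness are $O_t(D_0)$.

\smallskip\noindent\emph{Choice of parameters.}
If $t<\frac32$, then $\alpha\ge3$, and $K=\lceil\lambda\rceil$ gives $D_0=O(\lambda^\alpha)$. If $t>\frac32$, then $\alpha=2$, and $K=\lceil\sqrt\lambda\,\rceil$ gives $D_0=O(\lambda^{5/2})$.

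For $t>\frac53$ we can do better. Take $s\in(\frac53,t)$, declare all net points free, and add only the edges of type 1, so that $D_0=\lambda^2$. In the stretch analysis, apply induction to $uu'$ and $cv$. This gives $\dist_G(u,v)\le(1+(1+s)\sigma+2s\delta)\ell$, and the coefficient tends to $1+(1+s)/4<s$. The rest of the proof is unchanged.
\end{proof}

Lemma~\ref{lem:upper} with $j=\beta$, together with Lemmas~\ref{lem:lower} and~\ref{lem:hub}, yields the following theorem.

\begin{theorem}[Exact exponents]\label{thm:exact}
Let $t=1+\eps$ with $0<\eps<1$, and suppose that neither $2/\eps$ nor $2/\eps+2$ is a power of two. Let $\alpha=\lceil\log(2/\eps)\rceil$ and $\beta=\lceil\log(2/\eps+2)\rceil$. For all $d\ge5$ and $n\ge2^{\beta d}$,
\[
\GR_t(n,d)=\Theta_t(2^{\beta d}).
\]
If $t\notin(\frac32,\frac53]$, then also $\OPT_t(n,d)=\Theta_t(2^{\alpha d})$. If $t\in(\frac32,\frac53]$, then $\beta=3$ and $\OPT_t(n,d)$ lies between $\Omega(2^{2d})$ and $O_t(2^{5d/2})$.
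\end{theorem}

The excluded values of $\eps$ are the endpoints of the windows. For all other values, $\alpha<\beta$ holds exactly when $x<2^{i+1}<x+2$ for some $i\ge1$, that is, when $2^{-i}<\eps<1/(2^i-1)$.

\begin{corollary}
Let $t=1+\eps<2$, $d\ge5$ and $n\ge2^{\beta d}$.
\begin{enumerate}
\item If $\eps$ is outside the windows, then $\GR_t(n,d)=O_t(1)\cdot\OPT_t(n,d)$.
\item If $\eps$ is in the interior of a window, then $\OPT_t(n,d)=O_t(2^{-d/2})\cdot\GR_t(n,d)$.
\item If $\frac53<t<2$ and $\GR_t(n,d)\le\OPT_t(n,d')$ holds in even one coordinate, then $d'\ge\frac32d-O_t(1)$. Thus the constant $\frac32$ in Theorem~\ref{thm:main} is best possible.
\end{enumerate}
\end{corollary}

\noindent{\bf Remark.}
The positions of the windows and the constant $\frac32$ refer to the standard definition of doubling dimension by balls, which is the one used in \cite{FS20}. The $\Theta(\log t)$ loss of Section~\ref{sec:all} holds for every definition that agrees with it up to a constant factor. We have not determined the exact loss in the dimension at the endpoints of the windows, or for $\frac32<t\le\frac53$, where the factor lies between $\frac65$ and $\frac32$. For $t\ge2$ we know it only up to a constant factor.

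\end{document}
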